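\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal Locally Repairable Codes with Length\\ Close to the Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum length of $q$-ary linear codes with all symbol $(r,\delta)$-locality that meet the Singleton-type bound, for minimum distance $2\delta+2\le d\le 3\delta$ and locality $r>d-\delta$. Published constructions have length of order $q^{\delta}$, while the published upper bound is $O(q^{d-\delta-1})$. We show that the length is $O(q^{\lfloor d/2\rfloor})$. For almost all primes $q$ we construct optimal codes of length $q^{\lfloor d/2\rfloor-\Delta}$, where $\Delta$ decreases exponentially in $\delta$ when $d-2\delta$ is fixed. This determines the exponent of the maximum length to within $3/\delta$ whenever $d-2\delta\le\frac12\sqrt{\delta/\log_2\delta}$. The construction also gives length $q^{\delta+1/2-\epsilon}$ in the whole range of distances when $\delta$ is odd, and in about two thirds of it when $\delta$ is even.
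\end{abstract}

\section{Introduction}

A distributed storage system spreads the symbols of a codeword over many nodes, and some of these nodes are always failing. An $[n,k]$ MDS code tolerates as many failures as its redundancy allows, but it reads $k$ symbols to rebuild a single lost one. Locally repairable codes \cite{HCL,GHSY} give up some minimum distance so that a lost symbol can be rebuilt from $r\ll k$ others.

Prakash \emph{et al.} \cite{PKLK} extended this notion to several erasures. In a code with $(r,\delta)$-locality, every symbol lies in a repair set of size at most $r+\delta-1$ within which any $\delta-1$ erasures can be corrected. They proved a Singleton-type bound on the minimum distance $d$, and codes that meet it are called optimal. Small fields are cheaper to compute in, so one wants optimal codes to be as long as possible for a given field size $q$. If $d\le2\delta$, they can be arbitrarily long \cite{LXY,CMST}. For $d>2\delta$ the problem is to find the maximum length as a power of $q$.

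One line of work on this problem gives upper bounds. Guruswami, Xing and Yuan \cite{GXY} proved the first such bound for $\delta=2$. Cai, Miao, Schwartz and Tang \cite{CMST} treated general $\delta$ under some divisibility conditions, which Zhou and Cao \cite{ZC} recently removed. For $2\delta<d\le3\delta$, the resulting bound is $n=O(q^{d-\delta-1})$.

A second line gives constructions. The codes of Tamo and Barg \cite{TB} have length at most $q$. Length of order $q^2$ was reached for $\delta=2$ and $d=5$ in \cite{GXY,Jin}. Cai \emph{et al.} \cite{CMST} obtained length $\Omega(q^\delta)$ for $2\delta<d\le3\delta$ and $r>d-\delta$, which matches their upper bound when $d=2\delta+1$. Constructions from sparse hypergraphs \cite{XY,KWG} give improvements for $d>3\delta$. In \cite{CMST,XY,KWG} each repair set is described by a set of evaluation points in $\F_q$, and two such sets share fewer than $\delta$ points, so the length cannot exceed $O(q^\delta)$. We know of no published construction that does better. For $2\delta+2\le d\le3\delta$, this leaves the exponent anywhere between $\delta$ and $d-\delta-1$.

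We show that, when $d-2\delta$ is small compared with $\sqrt{\delta/\log\delta}$, the exponent lies close to the middle of this interval. Let $n_q(r,\delta,d)$ be the maximum length of an optimal linear code, let $r>d-\delta$, and put $g=\lfloor d/2\rfloor-\delta\ge1$. If $\delta>8g(g+1)$, then for almost all primes $q$,
\begin{equation}\label{eqn_main}
q^{\lfloor d/2\rfloor-\Delta}\le n_q(r,\delta,d)=O\big(q^{\lfloor d/2\rfloor}\big),
\qquad \Delta=16g^2\,2^{-(\delta-1)/(4g(g+1))}.
\end{equation}
The upper bound is a sphere-packing argument in the spirit of \cite{GXY,WZL}. The main result is the lower bound, which shows that optimal codes can exceed $q^\delta$ by an arbitrarily large power of $q$. For larger $d$ the same construction gives a smaller gain. In particular, for odd $\delta$ it gives length $q^{\delta+1/2-\epsilon}$ for every $2\delta+2\le d\le3\delta$. Outside the range in which $\Delta$ is small, we do not determine the exponent.

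The construction starts from a spread, that is, from multiplication in an extension field. A spread separates two repair sets as long as their erasure patterns occupy the same positions. For $d\ge2\delta+3$, each repair set contributes many overlapping subspaces of dimension at least two, and the difficulty is to separate patterns in different positions. We do this with a positive definite quadratic form. The use of such forms goes back to Behrend \cite{Behrend}. Our starting point is the tangent-to-a-parabola construction of point--line matchings by Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}, and its version over totally real fields by Pohoata \cite{Pohoata}. Related planar configurations were used for codes with $d=6$ and $r=3$ by Ihringer and Zhou \cite{IZ}. Here we run the parabola argument inside a spread, apply it repeatedly at finer and finer scales, and use the small dimension of products of Reed--Solomon words to handle all pairs of erasure patterns with few parity checks.

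Section \ref{sec-preliminaries} collects definitions and notation. Section \ref{sec-bound} proves the upper bound. Section \ref{sec-construction} gives the construction and its consequences, and Section \ref{sec-conclusion} lists what remains open. One lemma is proved in the Appendix.

\section{Preliminaries}\label{sec-preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\wt(c)$ for the Hamming weight of $c$. The rank of a set $S$ of coordinates of a linear code $\cC$ is the dimension of the punctured code $\cC|_S$.

\begin{definition}[\cite{PKLK}]
A set $S\subseteq[n]$ is an \emph{$(r,\delta)$-repair set} of an $[n,k,d]_q$ linear code $\cC$ if $|S|\le r+\delta-1$ and every nonzero word of $\cC|_S$ has weight at least $\delta$. The code has \emph{all symbol $(r,\delta)$-locality} if every coordinate lies in such a set.
\end{definition}

\begin{lemma}[\cite{PKLK}]\label{lemma_singleton}
An $[n,k,d]_q$ linear code with all symbol $(r,\delta)$-locality satisfies
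\[
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\]
\end{lemma}

The code is \emph{optimal} if equality holds. Throughout, $\delta\ge2$, $d>2\delta$ and $r>d-\delta$ are fixed, $q$ is large, and
\[
R=r+\delta-1,\qquad e=\lfloor (d+1)/2\rfloor-\delta .
\]
A statement holds for \emph{almost all primes} if the exceptions have natural density zero among the primes.

All our repair sets carry the same MDS code. For a field $F$ of characteristic zero or larger than $R$, let
\[
C(F)=\Big\{c\in F^R:\ \sum_{j\in[R]}c_jj^i=0\text{ for }0\le i\le\delta-2\Big\}.
\]
This is an $[R,r,\delta]$ code. As in the theory of Goppa codes \cite{MS}, we identify $c\in F^R$ with the rational function $c(T)=\sum_jc_j/(T-j)$. Then $c\in C(F)$ if and only if $\deg c(T)\le-\delta$. For $E\subseteq[R]$ with $|E|\ge\delta$, the subcode of words supported in $E$ is
\[
C_E(F)=\{p/\pi_E:\ p\in F[T],\ \deg p\le|E|-\delta\},\qquad \pi_E=\prod_{j\in E}(T-j).
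\]
It has dimension $|E|-\delta+1$, and
\begin{equation}\label{eqn_zeros}
\text{a nonzero word of $C_E(F)$ has at most $|E|-\delta$ zeros in $\overline F\setminus[R]$.}
\end{equation}
We write $C_E$ for $C_E(\Q)$.

We also use a totally real number field $L$ of degree $s$, with ring of integers $\cO$ and a $\Z$-basis $\vartheta_1,\dots,\vartheta_s$ of $\cO$. The $s$ real embeddings identify $\cO\otimes\R$ with the ring $\R^s$. Let $|X|$ be the largest absolute value of a coordinate of $X\in\R^s$, and use the same notation for tuples. Let $\|X\|$ be the distance from $X$ to $\cO$ in this norm. A nonzero element of $\cO$ has $|X|\ge1$, so $\|X\|=|X|$ whenever $|X|\le1/2$. We write $X=[X]+\{X\}$, where $[X]\in\cO$ and $\{X\}$ has coordinates in $[0,1)$ with respect to the basis $\vartheta_\nu$. A prime $q$ is \emph{inert} in $L$ if $K=\cO/q\cO$ is a field. For $x\in K$, the class $x/q\in\R^s/\cO$ is well defined, and the map $x\mapsto x/q$ is $\cO$-linear.

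\begin{lemma}\label{lemma_primes}
Fix $s$. Suppose that, for every totally real field $L$ of degree $s$, a statement holds for all sufficiently large primes inert in $L$. Then it holds for almost all primes.
\end{lemma}
\begin{proof}
For a prime $p\equiv1\pmod{2s}$, the subfield of degree $s$ of the $p$th cyclotomic field is totally real. A prime $q\ne p$ is inert in it exactly when $q$ generates $\F_p^*$ modulo $s$th powers. By the prime number theorem for arithmetic progressions, the primes that are inert in none of $M$ such fields have density $(1-\varphi(s)/s)^M$. This tends to zero as $M\to\infty$.
\end{proof}

\section{A Bound on the Length of Optimal Codes}\label{sec-bound}

We first bound the length when the repair sets are disjoint, and then reduce the general case to this one.

\begin{lemma}\label{lemma_packing}
Let $C_1,\dots,C_w$ be $[R,r,\delta]_q$ MDS codes. If $C_1\times\dots\times C_w$ has a subcode of codimension at most $h$ with no nonzero word of weight less than $d$, then $w\le2q^{h-e}$.
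\end{lemma}
\begin{proof}
In each $C_i$ take the words supported on a fixed set of $\lfloor(d-1)/2\rfloor$ coordinates. They form a space $W_i$ of dimension $e$. Every word of $W_i+W_j$ has weight less than $d$. Hence the images of the $W_i$ in the quotient by the subcode have dimension $e$ and pairwise meet only in zero. Therefore $w(q^e-1)\le q^h-1$.
\end{proof}

\begin{theorem}\label{theorem_upper}
For $d>2\delta$ and $r>d-\delta$, we have $n_q(r,\delta,d)=O(q^{\lfloor d/2\rfloor})$, with a constant depending only on $r$, $\delta$ and $d$.
\end{theorem}
\begin{proof}
Let $\cC$ be an optimal $[n,k,d]_q$ code and put $k_0=\lceil k/r\rceil$, so that $n-k=d-\delta+k_0(\delta-1)$. Choose repair sets $S_1,\dots,S_w$ one at a time, each increasing the rank of the union, until that rank is $k$. The $i$th increment $\rho_i$ is at most $r$, so $w\ge k_0$.

Let $H$ be the span of the dual codewords that are supported within some $S_i$. Since $\rho_i>0$, the set $S_i$ has at least $\delta$ coordinates outside the earlier sets. The dual codewords supported in $S_i$ take arbitrary values on any $\delta-1$ of these. Thus $\dim H\ge w(\delta-1)$, and
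\[
0\le\dim (H^\perp/\cC)\le d-\delta-(w-k_0)(\delta-1).
\]
In particular $w\le k_0+d$, and so $\sum_i(r-\rho_i)=wr-k=O(1)$.

Hence $\rho_i=r$ for all but $O(1)$ indices. For such an index, $\cC|_{S_i}$ is an $[R,r,\delta]_q$ MDS code. It has no zero coordinate, so $S_i$ is disjoint from all earlier sets. Each of the other $O(1)$ sets meets at most $R$ of these. It follows that $w-O(1)$ of the sets $S_i$ carry an $[R,r,\delta]_q$ code and meet no other chosen set. The product of their codes, padded with zeros, lies in $H^\perp$. Its intersection with $\cC$ therefore has codimension at most $d-\delta$ in it. Lemma \ref{lemma_packing} gives $w=O(q^{d-\delta-e})=O(q^{\lfloor d/2\rfloor})$. Finally, $n=k+d-\delta+k_0(\delta-1)\le wR+d$.
\end{proof}

For $2\delta+3\le d\le3\delta$, the exponent $\lfloor d/2\rfloor$ is smaller than the exponent $d-\delta-1$ of \cite{CMST,ZC}.

\section{Optimal Locally Repairable Codes Longer than $q^\delta$}\label{sec-construction}

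In this section $2\delta+2\le d\le3\delta$. We give a general construction with several free parameters, and then choose them in different ways.

\subsection{A general construction}

\begin{definition}\label{def_separated}
Linear maps $\phi_1,\dots,\phi_w\colon C(\F_q)\to\F_q^h$ are \emph{separated} if the following hold for all nonzero $c,c'\in C(\F_q)$:
\begin{itemize}
\item[(i)] $\phi_i(c)\ne0$ whenever $\wt(c)<d$;
\item[(ii)] $\phi_i(c)\ne\phi_j(c')$ whenever $i\ne j$ and $\wt(c)+\wt(c')<d$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma_code}
If $\phi_1,\dots,\phi_w$ are separated, then the code
\[
\cC=\Big\{(c^{(1)},\dots,c^{(w)})\in C(\F_q)^w:\ \sum_i\phi_i(c^{(i)})=0\Big\}
\]
has length $wR$, dimension $k\ge wr-h$, all symbol $(r,\delta)$-locality, and minimum distance at least $d$. If $h=d-\delta$, then it is an optimal $[wR,wr-h,d]_q$ code.
\end{lemma}
\begin{proof}
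The length, dimension and locality are clear. A word of weight less than $d\le3\delta$ is nonzero in at most two of the $w$ repair sets, and (i) and (ii) exclude such nonzero words. If $h=d-\delta<r$, then $\lceil k/r\rceil=w$. The bound of Lemma \ref{lemma_singleton} is then $wr-k+\delta\le h+\delta=d$, so equality holds throughout.
\end{proof}

Fix positive integers $h,g,N,s,J$, and define $b$ and $\hat s$, so that
\begin{equation}\label{eqn_parameters}
\begin{aligned}
&h\ge d-\delta,\qquad g\le\lfloor d/2\rfloor-\delta,\qquad b=d-2\delta-g,\qquad s\ge e,\\
&\text{either }N=4g\text{ or }N=g=1,\\
&\hat s=h-b-sN(J+1)\text{ is either zero or at least }e.
\end{aligned}
\end{equation}
Note that $b\ge e$. Fix a totally real field $L$ of degree $s$. We first choose evaluation points that do not depend on $q$.

A \emph{support pair} is a pair $P=(E,E')$ of subsets of $[R]$ with $\delta\le|E|\le|E'|$ and $|E|+|E'|<d$. It satisfies
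\begin{equation}\label{eqn_dimensions}
\dim C_E\le e,\qquad \dim C_E+\dim C_{E'}\le b+g+1.
\end{equation}
Choose distinct integers $\beta_1,\dots,\beta_{b+\hat s}>R$ such that the map
\[
A(c)=(c(\beta_1),\dots,c(\beta_b))
\]
is injective or surjective on $C_E+C_{E'}$ for every support pair. This can be done one point at a time: while a kernel is nonzero, we shrink it by avoiding the finitely many zeros of one of its elements. Define
\[
Z_P=\{(c,c')\in C_E\times C_{E'}:\ A(c)=A(c')\},\qquad D_P=\{c'-c:\ (c,c')\in Z_P\}.
\]
If $D_P\ne0$, then $A$ is surjective on $C_E+C_{E'}$, and \eqref{eqn_dimensions} gives
\begin{equation}\label{eqn_dimZ}
\dim Z_P\le g+1.
\end{equation}
Call $P$ \emph{active} if $D_P\ne0$ and $\dim Z_P\ge2$. Put
\[
y(c)=\sum_{\nu=1}^ec(\beta_\nu)\vartheta_\nu .
\]
By \eqref{eqn_zeros} and \eqref{eqn_dimensions}, the map $y\colon C_E\to L$ is injective. Given points $\alpha_1,\dots,\alpha_N\in\cO\setminus[R]$, we attach to $\zeta=(\xi,\xi')\in Z_P\otimes L$ the following $L$-linear functions of $\zeta$:
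\[
y=y(\xi),\qquad u=\xi'-\xi,\qquad \gamma=\big(u(\alpha_l)\big)_{l\in[N]},\qquad
\gamma^+=\big((\xi'+\xi)(\alpha_l)\big)_{l\in[N]}.
\]
Let $\cD_P\subseteq L^N$ be the image of $\gamma$. The next lemma supplies a definite quadratic form for every active pair. Its proof is in the Appendix.

\begin{lemma}\label{lemma_forms}
There are points $\alpha_l\in\cO$ and $\alpha_{t,l}\in\cO$, for $l\in[N]$ and $t\in[J]$, with the following properties.
\begin{itemize}
\item[(a)] The images of these points under the $s$ embeddings, together with $\beta_1,\dots,\beta_{b+\hat s}$, are $h$ distinct real numbers outside $[R]$.
\item[(b)] For every active $P$, the function $u$ on $Z_P\otimes L$ is a linear function of $(\gamma,y)$.
\item[(c)] For every active $P$ there are $\lambda,\mu\in L^N$ and $\Psi\in L^{N\times N}$ such that
\begin{equation}\label{eqn_identity}
\sum_{l\in[N]}\lambda_lD_l\gamma^+_l=D\tr\Psi\gamma+y\,\mu\tr D
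\qquad\text{for all }D\in\cD_P,\ \zeta\in Z_P\otimes L .
\end{equation}
Moreover, for each embedding $\sigma\colon L\to\R$, the form $G\mapsto G\tr\sigma(\Psi)G$ is positive or negative definite on the real span of $\sigma(\cD_P)$.
\end{itemize}
\end{lemma}

Fix such points. For each active $P$, part (b) gives identities
\begin{equation}\label{eqn_linear}
\sum_{l\in[N]}\lambda_lu(\alpha_{t,l})=\chi_t\tr\gamma+\chi_{t,0}\,y,\qquad t\in[J].
\end{equation}
After multiplying by a positive integer, we may assume that $\lambda,\mu,\Psi,\chi_t,\chi_{t,0}$ have entries in $\cO$. Also fix a matrix $\Theta$ over $\cO$ with kernel $\cD_P$. We refer to everything chosen so far as the \emph{fixed data}.

Now let $q$ be a large prime inert in $L$, and let $K=\cO/q\cO$. We discard the finitely many primes that divide a denominator in the fixed data, change the rank of one of its finitely many matrices, or make two of the points in Lemma \ref{lemma_forms}(a) or in $[R]$ coincide. The space $Z_P(\F_q)$, defined like $Z_P$ but over $\F_q$, is then spanned by the reduction of a fixed basis of $Z_P$. Hence, for active $P$, identities that are linear in $\zeta$ remain true on $Z_P(\F_q)\otimes K$. This applies to Lemma \ref{lemma_forms}(b), to \eqref{eqn_linear}, to $\Theta\gamma=0$, and to \eqref{eqn_identity} for every $D\in\cD_P\cap\cO^N$.

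\begin{construction}\label{cons}
Let $m>g$ be an integer, let $B\ge1$ be a constant, and let $\tau_1,\dots,\tau_m\in K$.

\emph{Step 1: Scales.} Put $\theta=q^{-g/(sm2^J)}$ and
\[
\eta_t=\frac{\theta^{2^t}}{4B^3}\quad(0\le t\le J),\qquad \Lambda_t=\frac1{2B\eta_{t-1}^2}\quad(1\le t\le J).
\]
Thus $\eta_t=4B^3\eta_{t-1}^2$, and $1/q\le\eta_J\le\dots\le\eta_0$ for large $q$.

\emph{Step 2: Rounding.} For $x\in K$, $a\in[m]$ and $t\in[J]$, put
\[
X_a(x)=\{\tau_ax/q\}\in\R^s,\qquad \omega_t(x)=\sum_{a\in[m]}[\Lambda_tX_a(x)]\,\tau_a\in K.
\]

\emph{Step 3: Global parity checks.} Let $\hat K=\F_{q^{\hat s}}$ have basis $\hat\vartheta_1,\dots,\hat\vartheta_{\hat s}$, and put $\hat y(c)=\sum_{\nu\le e}c(\beta_\nu)\hat\vartheta_\nu$. A \emph{label} is a triple $\ell=(x,z,v)\in K^N\times K^{J\times N}\times\hat K$. The linear map $\phi_\ell\colon C(\F_q)\to\F_q^h$ has the components
\begin{align}
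&A(c)\in\F_q^b,\label{eqn_B0}\\
&x_l\,y(c)+c(\alpha_l)\in K,&&l\in[N],\label{eqn_B1}\\
&z_{t,l}\,y(c)+\omega_t(x_l)\,c(\alpha_l)+c(\alpha_{t,l})\in K,&&t\in[J],\ l\in[N],\label{eqn_B2}\\
&v\,\hat y(c)+\sum_{\nu\le\hat s}c(\beta_{b+\nu})\hat\vartheta_\nu\in\hat K.\label{eqn_B3}
\end{align}
If $\hat s=0$, then $v$ and \eqref{eqn_B3} are omitted. There are $q^{h-b}$ labels.
\end{construction}

It remains to select many labels whose maps are separated. A \emph{type} consists of a support pair $P$ and an element $(c,c')\in Z_P(\F_q)$ with $c\ne0$ and $c\ne c'$, taken up to multiplication by $\F_q^*$. By \eqref{eqn_zeros} and \eqref{eqn_dimensions}, $y(c)$ is nonzero, and so is $\hat y(c)$ when it is defined. We evaluate $u$, $\gamma$ and $\gamma^+$ of a type at the normalized element
\[
\zeta=(c,c')/y(c)\in Z_P(\F_q)\otimes K,
\]
for which $y=1$. An ordered pair of labels $(\ell,\ell')$ \emph{collides} in this type if $\phi_\ell(c)=\phi_{\ell'}(c')$.

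\begin{lemma}\label{lemma_basic}
Every $\phi_\ell$ satisfies condition (i) of Definition \ref{def_separated}. If two distinct labels violate condition (ii), then, in one of the two orders, they collide in some type. For a given type, each member of a colliding pair determines the other.
\end{lemma}
\begin{proof}
Suppose that $\phi_\ell(c)=0$. By \eqref{eqn_B0}, $y(c)=\hat y(c)=0$. Then \eqref{eqn_B1}--\eqref{eqn_B3} show in turn that $c(T)$ vanishes at all $\alpha_l$, $\alpha_{t,l}$ and $\beta_\nu$. Having coefficients in $\F_q$, it also vanishes at their conjugates. It has $h$ distinct zeros, so \eqref{eqn_zeros} gives $c=0$ or $\wt(c)\ge h+\delta\ge d$.

Next suppose that $\phi_\ell(c)=\phi_{\ell'}(c')$, where $0<\wt(c)\le\wt(c')$ and $\wt(c)+\wt(c')<d$. The supports form a support pair $P$, and $(c,c')\in Z_P(\F_q)$ by \eqref{eqn_B0}. Thus $y(c)=y(c')\ne0$ and $\hat y(c)=\hat y(c')\ne0$. Given $c$, $c'$ and one label, we can solve \eqref{eqn_B1}, \eqref{eqn_B2} and \eqref{eqn_B3}, in this order, uniquely for the other label. In particular, $c=c'$ forces $\ell=\ell'$.
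\end{proof}

For a label $\ell$, define
\[
\Phi_{t,l}(\ell)=2z_{t,l}/q-\Lambda_t\sum_{a\in[m]}X_a(x_l)^2\in\R^s/\cO .
\]
Labels $\ell=(x,z,v)$ and $\ell'=(x',z',v')$ are \emph{similar} if, for all $a$, $t$ and $l$,
\begin{gather}
|X_a(x_l)-X_a(x_l')|\le\eta_0,\qquad
\big|\{\Lambda_tX_a(x_l)\}-\{\Lambda_tX_a(x_l')\}\big|\le1/B,\label{eqn_S1}\\
\|(x_l-x_l')/q\|\le\eta_J,\qquad
\|(\omega_t(x_l)-\omega_t(x_l'))/q\|\le\eta_J,\qquad
\|\Phi_{t,l}(\ell)-\Phi_{t,l}(\ell')\|\le\eta_J.\label{eqn_S2}
\end{gather}
Condition \eqref{eqn_S1} constrains $m$ quantities for each $l$, but only to the coarse precision $\eta_0$. The key lemma says that a collision improves this precision to $\eta_J$.

\begin{lemma}\label{lemma_contraction}
There is a constant $B$, depending only on $m$ and the fixed data, such that the following holds for all large $q$ and all $\tau_1,\dots,\tau_m$. If similar labels collide in a type whose support pair is active, then
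\begin{equation}\label{eqn_small}
\|\tau_a\gamma_l/q\|\le\eta_J\qquad\text{for all }a\in[m],\ l\in[N].
\end{equation}
\end{lemma}
\begin{proof}
In this proof, implied constants depend only on $m$ and the fixed data, and congruences are modulo $\cO$. Dividing \eqref{eqn_B1} by $y(c)$ gives $x_l-x_l'=\gamma_l$. Put
\[
G_{a,l}=X_a(x_l)-X_a(x_l'),\qquad G_a=(G_{a,l})_{l\in[N]},\qquad G=(G_a)_{a\in[m]}.
\]
Then $G_{a,l}\equiv\tau_a\gamma_l/q$ and $|G|\le\eta_0$. We prove by induction that $|G|\le\eta_t$ for $t\le J$.

We have $\Theta G_a\equiv\tau_a\Theta\gamma/q=0$ and $|\Theta G_a|=O(\eta_0)$, so $\Theta G_a=0$ for large $q$. Hence, at each embedding $\sigma$, the vector $G_a$ lies in the real span of $\sigma(\cD_P)$. By Lemma \ref{lemma_forms}(c), the element $Q=\sum_aG_a\tr\Psi G_a$ of $\R^s$ satisfies
\begin{equation}\label{eqn_definite}
B^{-1}|G|^2\le|Q|\le B|G|^2,
\end{equation}
provided that $B$ is large enough.

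Fix $t\in[J]$. Write $\omega_l=\omega_t(x_l)$ and $\Omega_{a,l}=[\Lambda_tX_a(x_l)]$, and mark the same quantities for $\ell'$ with a prime. Let $D_a=(\Omega_{a,l}-\Omega'_{a,l})_{l\in[N]}\in\cO^N$. By \eqref{eqn_S1},
\begin{equation}\label{eqn_round}
|D_a-\Lambda_tG_a|\le1/B .
\end{equation}
So $\Theta D_a=\Theta(D_a-\Lambda_tG_a)$ has entries in $\cO$ of size $O(1/B)$. For large $B$ it vanishes, that is, $D_a\in\cD_P$.

Write the normalized element of the type as $(\xi,\xi')$. Dividing \eqref{eqn_B2} by $y(c)$ gives
\[
z_{t,l}-z'_{t,l}=\omega_l'\xi'(\alpha_l)-\omega_l\xi(\alpha_l)+u(\alpha_{t,l}),
\]
and therefore, in $K$,
\begin{equation}\label{eqn_z}
2(z_{t,l}-z'_{t,l})=(\omega_l+\omega_l')\gamma_l-(\omega_l-\omega_l')\gamma_l^++2u(\alpha_{t,l}).
\end{equation}
For the first term on the right, $\Omega_{a,l}=\Lambda_tX_a(x_l)+O(1)$ yields
\[
(\omega_l+\omega_l')\gamma_l/q\equiv\sum_a(\Omega_{a,l}+\Omega'_{a,l})G_{a,l}
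=\Lambda_t\sum_a\big(X_a(x_l)^2-X_a(x_l')^2\big)+O(|G|).
\]
Thus \eqref{eqn_z} becomes
\begin{equation}\label{eqn_Phi}
\Phi_{t,l}(\ell)-\Phi_{t,l}(\ell')\equiv-(\omega_l-\omega_l')\gamma_l^+/q+2u(\alpha_{t,l})/q+O(|G|).
\end{equation}

Multiply \eqref{eqn_Phi} by $\lambda_l\in\cO$ and sum over $l$. By \eqref{eqn_S2}, the left side contributes $O(\eta_J)$ modulo $\cO$. So do the terms $2u(\alpha_{t,l})/q$, by \eqref{eqn_linear} with $y=1$, by \eqref{eqn_S2}, and since $1/q\le\eta_J$. For the remaining terms we apply \eqref{eqn_identity} to each $D_a\in\cD_P\cap\cO^N$. In $K$,
\[
\sum_l\lambda_l(\omega_l-\omega_l')\gamma_l^+
=\sum_a\tau_a\sum_l\lambda_lD_{a,l}\gamma_l^+
=\sum_aD_a\tr\Psi(\tau_a\gamma)+\sum_l\mu_l(\omega_l-\omega_l').
\]
By \eqref{eqn_S2} and \eqref{eqn_round}, this element divided by $q$ is congruent to
\[
\sum_aD_a\tr\Psi G_a+O(\eta_J)=\Lambda_tQ+O(|G|+\eta_J).
\]
Taking $B$ larger than the implied constants, we conclude that
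\begin{equation}\label{eqn_key}
\|\Lambda_tQ\|\le B(|G|+\eta_J).
\end{equation}

Now assume that $|G|\le\eta_{t-1}$. By \eqref{eqn_definite}, $|\Lambda_tQ|\le1/2$, so $\|\Lambda_tQ\|=|\Lambda_tQ|$. If $|G|\le\eta_J$, then $|G|\le\eta_t$ already. Otherwise \eqref{eqn_definite} and \eqref{eqn_key} give $\Lambda_t|G|^2/B\le2B|G|$, and so
\[
|G|\le2B^2/\Lambda_t=4B^3\eta_{t-1}^2=\eta_t .
\]
This completes the induction, and \eqref{eqn_small} follows.
\end{proof}

\begin{theorem}\label{theorem_general}
Let $2\delta+2\le d\le3\delta$, let the parameters satisfy \eqref{eqn_parameters}, and let $\epsilon>0$. For all sufficiently large primes $q$ inert in $L$, there are at least
\[
q^{\,h-b-gN2^{-J}-\epsilon}
\]
separated maps $C(\F_q)\to\F_q^h$. Consequently, such maps exist for almost all primes $q$.
\end{theorem}
\begin{proof}
Fix $m>g$ with $gN(2J+1)/m<\epsilon$, and take $B$ from Lemma \ref{lemma_contraction}. Call a type \emph{exceptional} if its support pair is not active, or if it satisfies \eqref{eqn_small}. We first choose $\tau_1,\dots,\tau_m$ so that only $O(1)$ types are exceptional. There are $O(1)$ support pairs, and a pair that is not active has at most one type. Let $P$ be active.

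At most one type of $P$ has $\gamma=0$. Indeed, by Lemma \ref{lemma_forms}(b), two such types $(c,c')$ and $(\tilde c,\tilde c')$ have the same $u$:
\[
(c'-c)/y(c)=(\tilde c'-\tilde c)/y(\tilde c)\ne0 .
\]
A nonzero coordinate shows that $y(c)/y(\tilde c)\in\F_q$, so we may rescale to have $y(c)=y(\tilde c)$. Then $c=\tilde c$, because $y$ is injective on $C_E(\F_q)$, and hence $c'=\tilde c'$.

By \eqref{eqn_dimZ}, $P$ has at most $2q^g$ types. Choose the $\tau_a$ independently and uniformly from $K$. If a type has $\gamma_l\ne0$, then the elements $\tau_a\gamma_l$ are independent and uniform in $K$. Since $q\eta_J\ge1$, there are $O((q\eta_J)^s)$ elements $x\in K$ with $\|x/q\|\le\eta_J$. So the type satisfies \eqref{eqn_small} with probability $O(\eta_J^{sm})=O(q^{-g})$. The expected number of exceptional types is $O(1)$, and we fix a choice for which the number is $O(1)$.

Each quantity compared in \eqref{eqn_S1} and \eqref{eqn_S2} ranges over a bounded subset of $\R^s$ or over $\R^s/\cO$. Cutting these sets into pieces of diameter at most $\eta_0$, $1/B$ and $\eta_J$, as appropriate, we partition the labels into
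\[
O\big(\eta_0^{-smN}\eta_J^{-sN(2J+1)}\big)=O\big(q^{gN2^{-J}+gN(2J+1)/m}\big)
\]
classes of pairwise similar labels. Take a largest class, and join two of its labels by an edge if they collide in some type, in either order. By Lemma \ref{lemma_contraction}, every edge comes from an exceptional type. By Lemma \ref{lemma_basic}, each type gives a label at most two neighbors. The graph has maximum degree $O(1)$, so it has an independent set containing a constant fraction of the class. By Lemma \ref{lemma_basic}, the maps of these labels are separated. There are $q^{h-b}$ labels in all, so the bound follows from the choice of $m$. The last assertion follows from Lemma \ref{lemma_primes}.
\end{proof}

\subsection{Codes with length close to the upper bound}

We now take $h=d-\delta$, so that $h-b=\delta+g$. By Lemma \ref{lemma_code} and Theorem \ref{theorem_general}, any parameters satisfying \eqref{eqn_parameters} give
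\begin{equation}\label{eqn_exponent}
n_q(r,\delta,d)\ge q^{\,\delta+g(1-N2^{-J})-\epsilon}
\end{equation}
for every $\epsilon>0$ and almost all primes $q$. The largest allowed value of $g$ gives our main result.

\begin{theorem}\label{theorem_main}
Let $g=\lfloor d/2\rfloor-\delta\ge1$, $\delta>8g(g+1)$ and $r>d-\delta$. Then \eqref{eqn_main} holds for almost all primes $q$. In particular, if $2\le d-2\delta\le\frac12\sqrt{\delta/\log_2\delta}$, then for almost all primes $q$,
\[
q^{\lfloor d/2\rfloor-3/\delta}\le n_q(r,\delta,d)=O\big(q^{\lfloor d/2\rfloor}\big).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{theorem_upper}. The hypotheses imply $2\delta+2\le d\le3\delta$ and $e\le g+1$. Take $s=e$, $N=4g$ and
\[
J=\left\lfloor\frac{\delta-1}{4g(g+1)}\right\rfloor-1\ge1 .
\]
Then $\hat s=\delta+g-4ge(J+1)\ge g+1\ge e$, so \eqref{eqn_parameters} holds. Since $4g^22^{-J}<\Delta$, the lower bound follows from \eqref{eqn_exponent} with $\epsilon$ small enough.

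For the last statement put $j=d-2\delta$. Then $4g(g+1)\le2j^2\le\delta/(2\log_2\delta)$, so $\delta>8g(g+1)$. Also $16g^2\le4j^2\le\delta$. Hence $\Delta\le\delta\cdot\delta^{-2+2/\delta}\le3/\delta$.
\end{proof}

\begin{remark}
For $d=2\delta+4$, for example, the results of \cite{CMST} place the exponent between $\delta$ and $\delta+3$. For $\delta>48$, Theorem \ref{theorem_main} places it between $\delta+2-64\cdot2^{-(\delta-1)/24}$ and $\delta+2$.
\end{remark}

When $d-2\delta$ is too large for Theorem \ref{theorem_main}, a smaller value of $g$ still improves on $q^\delta$.

\begin{corollary}\label{corollary_range}
Let $2\delta+2\le d\le3\delta$, $r>d-\delta$ and $\epsilon>0$. Each of the following holds for almost all primes $q$.
\begin{itemize}
\item[(a)] If $1\le g\le\lfloor d/2\rfloor-\delta$ and $4eg(\log_2g+6)\le\delta$, then $n_q(r,\delta,d)\ge q^{\delta+g/2-\epsilon}$.
\item[(b)] If $d\le2\delta+2\lfloor(\delta+1)/3\rfloor$, then $n_q(r,\delta,d)\ge q^{\delta+1-2^{-J}-\epsilon}$, where $J=\lfloor(\delta+1)/e\rfloor-2\ge1$.
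\item[(c)] If $\delta$ is odd, then $n_q(r,\delta,d)\ge q^{\delta+1/2-\epsilon}$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply \eqref{eqn_exponent}. For (a), take $s=e$, $N=4g$ and $J=\lceil\log_2(8g)\rceil$. Then $N2^{-J}\le1/2$ and $sN(J+1)+e\le\delta$. For (b), the hypothesis says that $3e\le\delta+1$. Take $g=N=1$ and $s=e$, so that $\hat s=\delta+1-e(J+1)\ge e$. For (c), take $g=N=J=1$ and $s=(\delta+1)/2$. Then $\hat s=0$, and $s\ge e$ because $d\le3\delta$.
\end{proof}

\begin{remark}
For odd $\delta$, part (c) shows that $d=2\delta+1$ is the only distance in the range $2\delta<d\le3\delta$ at which length $q^\delta$ is order-optimal. For $\delta=3$ and $d=9$, the interval for the exponent shrinks from $[3,5]$ to $[7/2,4]$.
\end{remark}

Longer codes need more than $d-\delta$ global parity checks. For these, the construction gives the exact number, for every distance in our range and most lengths.

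\begin{corollary}\label{corollary_redundancy}
Let $2\delta+2\le d\le3\delta$, $r>d-\delta$ and $g=\lfloor d/2\rfloor-\delta$. Let $h\ge\max\{d-\delta,\ 8ge+2e\}$ be an integer, and let $\rho$ be a real number with
\[
h-e-1<\rho\le h-e-16g^2\,2^{-(h-2e)/(4ge)} .
\]
For almost all primes $q$, the least codimension of a subcode with minimum distance at least $d$ in a product of $\lceil q^\rho\rceil$ MDS codes with parameters $[R,r,\delta]_q$ is exactly $h$.
\end{corollary}
\begin{proof}
For large $q$, Lemma \ref{lemma_packing} rules out codimension at most $h-1$. For the converse, apply Theorem \ref{theorem_general} and Lemma \ref{lemma_code} with $s=e$, $N=4g$ and $J=\lfloor(h-2e)/(4ge)\rfloor-1\ge1$. Here $b=e$, $\hat s\ge e$, and $\rho<h-e-4g^22^{-J}$.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

We constructed optimal locally repairable codes that are polynomially longer than $q^\delta$, and showed that their exponent approaches the sphere-packing value $\lfloor d/2\rfloor$ when $d-2\delta$ is small compared with $\sqrt{\delta/\log\delta}$. Three questions remain open.

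First, the exponent is still unknown when $d-2\delta$ is larger. Each stage of our construction uses $4g$ blocks of at least $e$ parity checks, and this is the source of the square root. For even $\delta$ and $d>2\delta+2\lfloor(\delta+1)/3\rfloor$, we have no improvement on $q^\delta$ at all. Second, the proof relies on real positivity and says nothing about fields of small characteristic. Third, for $d>3\delta$ a word of weight less than $d$ may meet three repair sets, and our argument does not apply. In particular, we do not address the conjecture of Xing and Yuan \cite{XY} that the length is at most $q^{1+O(1/d)}$ when $\delta=2$.

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lemma_forms}}

Fix $\vartheta\in\cO$ with $L=\Q(\vartheta)$. We choose the points one at a time from $\vartheta+\Z$. Property (a) excludes only finitely many values at each step. Properties (b) and (c) concern only $\alpha_1,\dots,\alpha_N$. We show that, for each active $P=(E,E')$, they too hold once finitely many values are avoided at each step. There are finitely many support pairs, so this suffices.

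\emph{Case 1: $N=4g$.} Let $\Pi$ be the $\Q$-span of the rational functions
\[
(\tilde c'-\tilde c)(c'+c),\qquad (\tilde c,\tilde c'),\ (c,c')\in Z_P .
\]
We claim that $\dim\Pi\le4g$.

Let $\cM$ be the set of pairs $(p/\pi_E,\,p'/\pi_{E'})$, with $p,p'\in\Q[T]$, whose two entries agree at $\beta_1,\dots,\beta_b$. This is a free $\Q[T]$-module of rank two. Define the degree of a pair as the larger of the degrees of its entries. Then $Z_P$ consists of the elements of $\cM$ of degree at most $-\delta$. Degrees of nonzero elements are at least $-R$, so $\cM$ has a basis $\zeta_1,\zeta_2$ that minimizes $\deg\zeta_1+\deg\zeta_2$. This is a minimal basis in the sense of Forney \cite{Forney}. The leading coefficient vectors of $\zeta_1$ and $\zeta_2$ in $\Q^2$ are independent, since otherwise we could lower the degree of one by subtracting a monomial multiple of the other. Hence
\[
\deg(p_1\zeta_1+p_2\zeta_2)=\max_i(\deg p_i+\deg\zeta_i).
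\]
It follows that
\[
Z_P=\{p_1\zeta_1+p_2\zeta_2:\ \deg p_i<f_i\}
\]
for some integers $f_1,f_2\ge0$, and $f_1+f_2\le g+1$ by \eqref{eqn_dimZ}. So $\Pi$ is a sum of spaces indexed by the ordered pairs $(i,j)$ with $f_i,f_j>0$. Each of them consists of a fixed function times polynomials of degree less than $f_i+f_j-1$. If $f_1,f_2>0$, then $\dim\Pi\le4(f_1+f_2)-4\le4g$. Otherwise $\dim\Pi\le2g+1\le4g$. This proves the claim.

Choose $\alpha_1,\dots,\alpha_N$ so that evaluation at these points is injective on $\Pi\otimes L$. At each step it suffices to avoid the zeros of one nonzero function in the remaining kernel. Every linear functional on $\Pi\otimes L$ is then a combination of these evaluations. In particular, there is $\lambda\in L^N$ such that
\[
\sum_l\lambda_lf(\alpha_l)=\sum_{j\in[R]\setminus E}\big((T-j)^2f(T)\big)\big|_{T=j}\qquad\text{for all }f\in\Pi\otimes L .
\]
Let $\tilde\zeta$ and $\zeta=(\xi,\xi')$ be in $Z_P\otimes L$, and mark the functions of $\tilde\zeta$ with a tilde. Take $f=\tilde u\,(\xi'+\xi)$. For $j\notin E$ we have $\xi_j=0$, so $\xi'_j+\xi_j=u_j$. This gives
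\begin{equation}\label{eqn_squares}
\sum_l\lambda_l\tilde\gamma_l\gamma_l^+=\sum_{j\notin E}\tilde u_ju_j .
\end{equation}

The form $\sum_{j\notin E}u_j^2$ is positive definite on $D_P\otimes\R$. Indeed, a word of $D_P\otimes\R$ supported in $E$ has $b\ge e$ zeros, so it vanishes by \eqref{eqn_zeros} and \eqref{eqn_dimensions}. Taking $\tilde\zeta=\zeta$ in \eqref{eqn_squares} and embedding $L$ in $\R$, we see that $\gamma=0$ implies $u=0$. Thus $u=M\gamma$ for a matrix $M\in L^{R\times N}$ that maps $\cD_P$ isomorphically onto $D_P\otimes L$. This proves (b).

Let $M_0$ consist of the rows of $M$ indexed by $j\notin E$. Then \eqref{eqn_squares} is \eqref{eqn_identity} with $\Psi=M_0\tr M_0$ and $\mu=0$. For each embedding $\sigma$, the matrix $\sigma(M)$ maps the real span of $\sigma(\cD_P)$ isomorphically onto $D_P\otimes\R$. So $\sigma(\Psi)$ is positive definite on that span, which proves (c).

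\emph{Case 2: $N=g=1$.} Now $\dim Z_P=2$. By \eqref{eqn_dimensions}, $\dim C_{E'}\le b+1$, so the elements $(0,c')$ of $Z_P$ form a space of dimension at most one. Hence some $(c,c')\in Z_P$ has $c\ne0$, and then $y(c)\ne0$. The kernel of $y$ on $Z_P\otimes L$ is therefore a line. Let $(\xi,\xi')$ span it. We claim that $\xi'\ne\pm\xi$.

The elements $(c,c)$ of $Z_P$ form a space of dimension $2-\dim D_P\le1$. If $\xi'=\xi$, then $(\xi,\xi')$ is a nonzero multiple of such a rational element, which contradicts $y(c)\ne0$. If $\xi'=-\xi$, then $A(\xi)=A(\xi')=-A(\xi)$, so $A(\xi)=0$. By \eqref{eqn_zeros}, $\xi=\xi'=0$, again a contradiction.

Choose $\alpha_1$ so that neither $\xi'-\xi$ nor $\xi'+\xi$ vanishes there. Then $\gamma$ and $\gamma^+$ are both nonzero on the kernel of $y$. So $(\gamma,y)$ is a system of coordinates on $Z_P\otimes L$, which proves (b). Also $\cD_P=L$, and $\gamma^+=\Psi\gamma+\mu y$ for some $\Psi,\mu\in L$ with $\Psi\ne0$. This gives \eqref{eqn_identity} with $\lambda=1$. Each form $\sigma(\Psi)G^2$ is definite, which proves (c). \qed

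\end{document}
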